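\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}

\title{An $(n,k,t)$-Theorem for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $r$-uniform hypergraph on $n$ vertices is an \emph{$(n,k,t)$-$r$-graph} if any $k$ of its vertices include a clique of size $t$. For $t=r$, minimizing the number of edges is Tur\'an's hypergraph problem. We show that if $t\ge Cr^2$, $k=a(t-1)+1$ and $n\ge\frac{r}{r-1}(k-1)$, then the only minimum example is the equitable union of $a$ disjoint cliques. Here $C$ is an absolute constant and $a$ is unrestricted, so $k$ may be proportional to $n$. For every $a\ge2$, the hypothesis on $t$ is sharp up to a factor $O(\log r)$. The theorem comes from a sharp Caro--Wei inequality for $K_t$-free sets that holds for every degree sequence.
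\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} is an $r$-uniform hypergraph. A \emph{clique} in it is a vertex set all of whose $r$-subsets are edges, and $K_t$ is a clique of size $t$. Unless we say otherwise, $n\ge k\ge t\ge r\ge3$. Logarithms are natural.

\begin{definition}
An $r$-graph on $n$ vertices is an \emph{$(n,k,t)$-$r$-graph} if each set of $k$ vertices contains a $K_t$. It is \emph{minimum} if no $(n,k,t)$-$r$-graph has fewer edges. We write $\rho_r(k,t)$ for the limit, as $n\to\infty$, of this least number of edges divided by $\binom nr$.
\end{definition}

The limit exists by the usual averaging argument. For $r=2$, Baumann and Briggs \cite{BB} extended Tur\'an's Theorem by showing that the minimum examples are disjoint unions of cliques. Their theorem is exact, and it lets $k$ and $t$ grow with $n$. They went on to ask how few $s$-cliques an $(n,k,t)$-graph can have. The $s$-cliques of such a graph form an $(n,k,t)$-$s$-graph, so both problems belong to the study of $(n,k,t)$-$r$-graphs.

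Let $U_{n,a}$ be the $r$-graph on $n$ vertices consisting of $a$ disjoint cliques whose sizes differ by at most one. It is an $(n,a(t-1)+1,t)$-$r$-graph, and its density tends to $a^{1-r}$. Our main theorem says that it is optimal as soon as $t$ is quadratic in $r$.

\begin{theorem}\label{main}
There is an absolute constant $C\ge1$ with the following property. Let $t\ge Cr^2$, $a\ge1$, $k=a(t-1)+1$ and $n\ge\frac r{r-1}(k-1)$. Then $U_{n,a}$ is the only minimum $(n,k,t)$-$r$-graph.
\end{theorem}

The factor $\frac r{r-1}$ is best possible up to rounding (Example~\ref{smalln}). The bound on $t$ is best possible up to a logarithm.

\begin{theorem}\label{threshold}
If $a\ge2$ and $r\le t\le r^2/(144\log r)$, then $\rho_r(a(t-1)+1,t)<a^{1-r}$.
\end{theorem}

So disjoint cliques become optimal at $t=r^{2+o(1)}$, whatever the number of cliques. Theorem~\ref{main} also determines the density in a window after each integer ratio, and it answers the question of Baumann and Briggs in the corresponding range.

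\begin{corollary}\label{window}
If $t\ge Cr^2$ and $a\le\frac{k-1}{t-1}\le a+\frac1{3Cr^2}$ for an integer $a\ge1$, then $\rho_r(k,t)=a^{1-r}$.
\end{corollary}

\begin{corollary}\label{graphs}
Let $s\ge3$, $t\ge Cs^2$, $k=a(t-1)+1$ and $n\ge\frac s{s-1}(k-1)$. Among $(n,k,t)$-graphs, the equitable union of $a$ disjoint cliques has the fewest copies of $K_s$. It is the only minimizer, up to edges that lie in no $K_s$.
\end{corollary}

We deduce Theorem~\ref{main} from a stronger statement about degree sequences, Theorem~\ref{degrees}. As a special case, if $t\ge Cr^2$ and $L\ge\frac r{r-1}(t-1)$ is an integer, then every $n$-vertex $r$-graph of average degree at most $\binom{L-1}{r-1}$ has a $K_t$-free set of at least $(t-1)n/L$ vertices. Disjoint copies of $K_L$ attain this bound.

The proof in \cite{BB} removes a maximum independent set and applies induction on $t$. For $r\ge3$ such an induction runs into the small values of $t$ where, by Theorem~\ref{threshold}, the statement can be false. Instead we order the vertices at random and discard the last vertex of every $K_t$. The problem then becomes local. Among $(r-1)$-graphs with a given number of edges, we must show that a complete one is the quickest, on average, to reveal a $K_{t-1}$.

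\section{Previous Results}

The number $1-\rho_r(k,r)$ is the Tur\'an density of the complete $r$-graph on $k$ vertices, which is not known for any $k>r\ge3$; see \cite{survey}. More is known when $t$ is large. Extending a result of Frankl, the following was shown by Frankl, Huang and R\"odl.

\begin{theorem}[\cite{FHR}]
For fixed $r$ and $a$, we have $\rho_r(a(t-1)+1,t)\to a^{1-r}$ as $t\to\infty$. Moreover, $\rho_3(2t-1,t)=1/4$ for all $t\ge4$.
\end{theorem}

They conjectured that $\rho_r(2t-1,t)=2^{1-r}$ for all large $t$, and recorded Sidorenko's observation that this fails for $r=t=4$.

The work closest to ours is the recent preprint \cite{recent}. Under additional assumptions on the parameters, it finds the exact minimum for $k=a(t-1)+1$ and proves a stability version. In particular it settles the conjecture just mentioned, and we claim no credit for that conjecture. We have not compared its hypotheses with ours in detail. To our knowledge, the inequality for arbitrary degree sequences, the exact result with $k$ proportional to $n$, and the location of the threshold for $t$ are new.

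Frankl, Huang and R\"odl also asked what happens when $(k-1)/(t-1)$ is not an integer. Partial answers were given by Frankl and Nie \cite{FN} and by Fang, Gao, Ma and Song \cite{FGMS}. For instance, the latter authors found $\rho_3(k,t)$ for large $t$ when the ratio lies in $[2,7/3)$ or $[3,22/7)$. Corollary~\ref{window} gives such an interval for every $r$ and $a$. The following construction from \cite{FGMS} shows that some restriction on the ratio is necessary.

\begin{example}\label{ratio}
Split one clique of $U_{n,a}$ into $r$ nearly equal parts, and delete the edges that meet all of them. Any $r-1$ of these parts still form a clique. Hence a $K_t$-free set has at most $\frac r{r-1}(t-1)$ vertices in this component. It follows that $\rho_r(k,t)<a^{1-r}$ once $\frac{k-1}{t-1}\ge a+\frac1{r-1}$.
\end{example}

For $s$-cliques in $(n,k,t)$-graphs, the case $t=2$ is a problem of Erd\H os. There disjoint cliques are not always optimal \cite{Nik,Das}. Bodn\'ar and Pikhurko \cite{BP} have obtained asymptotic answers in a number of cases of the Baumann--Briggs problem.

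Our use of a random ordering comes from the well-known proof of the Caro--Wei inequality; see \cite{AS}. That inequality was extended to degenerate subgraphs by Alon, Kahn and Seymour \cite{AKS}, and to independent sets in hypergraphs by Caro and Tuza \cite{CT}. Lemma~\ref{sampling} below adapts Hoeffding's treatment of $U$-statistics \cite{Hoe}. Lemma~\ref{stability} is a stability statement of Kruskal--Katona type, like those of Keevash \cite{Kee}, with constants that do not depend on the uniformity. Its use of entropy follows an idea of Ellis, Friedgut, Kindler and Yehudayoff \cite{EFKY}.

\section{The Proof}

Put
\[
q=t-1,\qquad u=r-1,\qquad \delta=u^2/q .
\]
Until the proof of Theorem~\ref{threshold} we assume $t\ge Cr^2$ with $C$ large, so that $\delta$ is as small as we please. All constants implied by $O(\cdot)$ are absolute. We often use that
\begin{equation}\label{falling}
\binom Nj=(1+O(\delta))\frac{N^j}{j!}=(1+O(\delta))\frac{(N+1)^j}{j!}
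\qquad(N\ge q-1,\ j\le2u).
\end{equation}
Let $\alpha_t(H)$ be the largest size of a $K_t$-free vertex set in $H$. Thus an $n$-vertex $r$-graph $H$ is an $(n,k,t)$-$r$-graph exactly when $\alpha_t(H)\le k-1$.

We begin with the function that appears in our inequality. In a clique of size $L\ge q$, every degree is $\binom{L-1}u$, and a largest $K_t$-free set takes a proportion $q/L$ of the vertices. So let $P_L=\big(\binom{L-1}u,\,q/L\big)$, and let $\ell_L$ be the affine function whose graph passes through $P_L$ and $P_{L+1}$. Writing $-\sigma_L$ for its slope, we have
\begin{equation}\label{lines}
\sigma_L=\frac{q}{L(L+1)\binom{L-1}{u-1}},\qquad \ell_L(0)=\frac{qr}{u(L+1)} .
\end{equation}
Since $\sigma_L$ is strictly decreasing in $L$, each of these points lies on or above each of these lines.

\begin{definition}
Let $L_0=\lceil qr/u\rceil-1$. Define $\psi$ to be the piecewise linear function on $[0,\infty)$ with nodes $(0,1),P_{L_0},P_{L_0+1},\dots$.
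\end{definition}

By \eqref{lines}, $\ell_{L_0}(0)\le1<\ell_{L_0-1}(0)$. The first piece of $\psi$ is therefore a convex combination of $\ell_{L_0-1}$ and $\ell_{L_0}$. It follows that $\psi$ is convex and strictly decreasing.

Next we describe the random process. Let $G$ be a $u$-graph, and give its vertices independent arrival times $\tau_w$, uniform in $[0,1]$. Let $V_x=\{w:\tau_w\le x\}$. Let $T$ be the least $x$ for which $V_x$ contains a $K_q$, with $T=1$ if $G$ has no $K_q$, and put
\[
\varphi(G)=\E T .
\]
The first lemma shows that if a $K_q$ tends to arrive early, then $G$ has many smaller cliques.

\begin{lemma}\label{moment}
If $G$ contains a $K_q$ and $u\le j\le q-1$, then $G$ has at least $\binom{q-1}j\varphi(G)^{-j}$ cliques of size $j$.
\end{lemma}

\begin{proof}
For a $j$-set $J$, let $I_J$ indicate that all of $J$ arrives strictly before $T$. Let $T_J$ be the value that $T$ would take if the times in $J$ were reset to $0$. Then $T_J$ depends only on the times outside $J$, and $T=T_J$ whenever $I_J=1$. Given the times outside $J$, the probability that all of $J$ arrives before $T_J$ is $T_J^{\,j}$. Hence $\E[I_JT^{-j}]\le1$.

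Sum this over all $j$-cliques $J$. Almost surely a $K_{q-1}$ arrives strictly before $T$, so the number of $j$-cliques is at least $\binom{q-1}j\E T^{-j}$. Jensen's inequality completes the proof.
\end{proof}

We will also need tail bounds for the density of a random induced subhypergraph. Write $z_+=\max(z,0)$.

\begin{lemma}\label{sampling}
Let $F$ be a $j$-graph of edge density $p$, and let $U$ be the density of $F$ on a uniformly random set $S$ of $s\ge j$ vertices. Put $g=\lfloor s/j\rfloor$.
\begin{enumerate}
\item[(a)] If $\theta\ge p+1/20$ and $g\ge40$, then $\E(U-\theta)_+\le pe^{-g/800}$.
\item[(b)] If $\theta g\ge2$, then $\E(U-\theta)_+\le2p^2/\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g$ independent uniform $j$-sets, and then a uniform $s$-set $S$ containing them all. By symmetry $S$ is uniform, and given $S$, each of the $j$-sets is uniform within $S$. So if $Z$ of the $j$-sets are edges, then $Z\sim\mathrm{Bin}(g,p)$ and $U=\E[Z/g\mid S]$. By Jensen's inequality,
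\[
\E(U-\theta)_+\le\E\big[(Z/g)\mathbf 1_{Z>\theta g}\big]=p\,\Prob\big(\mathrm{Bin}(g-1,p)>\theta g-1\big).
\]
Hoeffding's inequality now gives (a), and Markov's inequality gives (b).
\end{proof}

The third lemma recognizes a nearly complete hypergraph from its cliques of size $2u$.

\begin{lemma}\label{stability}
Let $\varepsilon>0$ be below a suitable absolute constant, and let $G$ be a $u$-graph with $d\ge1$ edges. Suppose that $e\cup f$ is a clique of size $2u$ for at least $(1-\varepsilon)d^2$ ordered pairs of edges $(e,f)$. Then some vertex set $A$ satisfies
\[
e(G[A])\ge(1-O(\varepsilon^{1/4}))d\qquad\text{and}\qquad\binom{|A|}u\le(1+O(\varepsilon^{1/4}))d .
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of the $N=u!\,d$ ordered edges, and let $\nu$ be the uniform measure on $\mathcal E$. We first find a product measure close to $\nu$.

There are at least $(1-\varepsilon)N^2$ ordered $2u$-cliques. Let $(X_1,\dots,X_{2u})$ be a uniformly random one, and consider the entropies $h_i=\Ent(X_i\mid X_1,\dots,X_{i-1})$. By symmetry, $h_1\ge\dots\ge h_{2u}$. Also $\sum_{i\le u}h_i\le\log N$ and $\sum_{i\le2u}h_i\ge2\log N-2\varepsilon$. Therefore
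\[
uh_{u+1}\le\log N,\qquad\sum_{i>u}h_i\ge\log N-2\varepsilon .
\]
Given $(X_1,\dots,X_u)$, let $\lambda$ be the conditional law of the other $u$ vertices, and let $\mu$ be the common law of its coordinates. The Kullback--Leibler divergences of $\lambda$ from $\mu^{\otimes u}$ and from $\nu$ are $u\Ent(\mu)-\Ent(\lambda)$ and $\log N-\Ent(\lambda)$. Each has expectation at most $2\varepsilon$. Fix $(X_1,\dots,X_u)$ so that their sum is at most $4\varepsilon$. By Pinsker's inequality, the total variation distance between $\mu^{\otimes u}$ and $\nu$ is at most $\zeta=3\sqrt\varepsilon$.

We now show that $\mu$ is nearly uniform on a set. On the support of $\mu$, define $Y(w)=\log(N^{1/u}\mu(w))$. Put $Z=\sum_iY(w_i)$, where $(w_1,\dots,w_u)$ has law $\mu^{\otimes u}$. At the points of $\mathcal E$ in the support of $\mu^{\otimes u}$ we have $\nu=e^{-Z}\mu^{\otimes u}$. Since $\min(1,|z|)\le2|1-e^{-z}|$ and $\mu^{\otimes u}(\mathcal E)\ge1-\zeta$, it follows that
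\begin{equation}\label{Zsmall}
\E\min(1,|Z|)\le5\zeta .
\end{equation}
So for $0\le s\le1$ we have $|\E e^{\mathrm{i}sY}|^u=|\E e^{\mathrm{i}sZ}|\ge1-10\zeta$. If $Y'$ is an independent copy of $Y$, this gives
\[
\E\cos(s(Y-Y'))=|\E e^{\mathrm{i}sY}|^2\ge1-O(\zeta/u).
\]
Average over $s\in[0,1]$, use $1-\frac{\sin y}y\ge\frac17\min(1,y^2)$, and fix a suitable value $y_0$ of $Y'$. We obtain $\E\min(1,(Y-y_0)^2)=O(\zeta/u)$.

Let $A=\{w:|Y(w)-y_0|\le1\}$. Then $\mu(A)=1-O(\zeta/u)$, so $\nu(A^u)\ge1-O(\zeta)$. This is the first assertion.

Let $\mu_A$ be $\mu$ conditioned on $A$. Under $\mu_A$, the variable $Y$ has variance $O(\zeta/u)$ and lies within $2$ of its mean $\bar y$. Under $\mu_A^{\otimes u}$, the sum $Z$ has mean $u\bar y$ and variance $O(\zeta)$, and \eqref{Zsmall} holds with $O(\zeta)$ on the right. Chebyshev's inequality therefore forces $|u\bar y|=O(\sqrt\zeta)$. Finally,
\[
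\frac{|A|}{N^{1/u}}=\sum_{w\in A}\mu(w)e^{-Y(w)}\le\E_{\mu_A}e^{-Y}\le e^{-\bar y}(1+O(\zeta/u))=e^{O(\sqrt\zeta/u)} .
\]
Hence $\binom{|A|}u\le|A|^u/u!\le(1+O(\sqrt\zeta))d$.
\end{proof}

We can now prove the local statement on which everything rests.

\begin{lemma}\label{link}
Let $L\ge q+q/(2u)$ be an integer, and let $G$ be a $u$-graph with $d$ edges that contains a $K_q$. Then $\varphi(G)\ge\ell_L(d)$. If equality holds, then the edges of $G$ are precisely the $u$-subsets of some vertex set.
\end{lemma}

\begin{proof}
Write $\varphi=\varphi(G)$, $\ell=\ell_L$ and $\sigma=\sigma_L$, and suppose that $\varphi\le\ell(d)$. We will show that equality holds and that $G$ has the stated form. Put
\[
x_0=\frac qL,\qquad D=\binom{L-1}u,\qquad\kappa=\frac{L-u}{u(L+1)},\qquad\eta=\delta^{1/8}.
\]
Then $\sigma=\kappa x_0/D$ and $u\kappa=1-O(\delta)$.

\medskip\noindent\emph{Step 1: $G$ is close to a clique.}
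Let $y=\varphi/x_0$ and $z=d/D$. Our assumption says that $y\le1+\kappa(1-z)$, and so $y^u\le e^{u\kappa(1-z)}$. Lemma~\ref{moment} with $j=u$, together with \eqref{falling}, gives $zy^u\ge1-O(\delta)$. Thus
\[
ze^{u\kappa(1-z)}\ge1-O(\delta).
\]
This implies first that $z=O(1)$, and then that $ze^{1-z}\ge1-O(\delta)$. Hence $z=1+O(\sqrt\delta)$ and $y^{2u}\le1+O(\sqrt\delta)$. By Lemma~\ref{moment} with $j=2u$, the number of ordered pairs of edges whose union is a $2u$-clique is at least
\[
\binom{2u}u\binom{q-1}{2u}(x_0y)^{-2u}\ge(1-O(\sqrt\delta))\Big(\frac{L^u}{u!}\Big)^2\ge(1-O(\sqrt\delta))d^2 .
\]
So Lemma~\ref{stability} applies.

Choose $A\subseteq V(G)$ to maximize $f(A)=e(G[A])-\frac9{10}\binom{|A|}u$. The set provided by Lemma~\ref{stability} shows that $f(A)\ge d/10-O(\eta)d$. Let $m=|A|$ and $B=\binom mu$. Let $d^-$ count the $u$-subsets of $A$ that are not edges, and let $d^+$ count the edges not contained in $A$. Then
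\[
d=B-d^-+d^+,\qquad f(A)=\frac{d-9d^--d^+}{10}.
\]
It follows that $d^-+d^+=O(\eta)B$ and $B=(1+O(\eta))D$. The latter gives $m+1=(1+O(\eta/u))L$, and in particular $m\ge q+q/(4u)$. With $x_1=q/(m+1)$, we have
\begin{equation}\label{sigma}
\sigma=(1+O(\eta))\frac{x_1}{uB},\qquad x_1^uB=(1+O(\delta))\binom qu .
\end{equation}
Since neither removing nor adding a vertex increases $f$, we also have:
\begin{enumerate}
\item[(i)] each $w\in A$ lies in at most $\frac1{10}\binom{m-1}{u-1}$ non-edges inside $A$;
\item[(ii)] each $w\notin A$ forms an edge with at most $\frac9{10}\binom m{u-1}$ of the $(u-1)$-subsets of $A$.
\end{enumerate}

\medskip\noindent\emph{Step 2: comparison with the clique on $A$.}
Let $\xi_1<\dots<\xi_m$ be the arrival times in $A$, and let $S$ consist of the first $q$ vertices of $A$ to arrive. The set $S$ is uniform and independent of $(\xi_i)$. Let $\omega$ be the clique number of $G[S]$, and put
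\[
h=\Big\lfloor\frac q{100u}\Big\rfloor,\qquad\Delta=\min(h,q-\omega),\qquad T'=\xi_{q+\Delta},\qquad T''=\xi_{q+h}.
\]
Each further arrival raises the clique number by at most one. So $A\cap V_x$ contains no $K_q$ when $x<T'$. Also $\E T'=(q+\E\Delta)/(m+1)$. We will prove two facts.
\begin{itemize}
\item[(A)] The missing edges cause a delay: $\E\Delta/(m+1)\ge2\sigma d^-$.
\item[(B)] The extra edges save little time: $\E(T'-T)_+\le\sigma d^+/2$.
\end{itemize}
These suffice. The point $P_{m+1}=(B,x_1)$ lies on or above $\ell$, so
\[
\varphi\ge\E T'-\E(T'-T)_+\ge\ell(B)+2\sigma d^--\tfrac12\sigma d^+=\ell(d)+\sigma\big(d^-+\tfrac12d^+\big).
\]
Hence $d^-=d^+=0$ and $\varphi=\ell(d)$, as required.

In each use of Lemma~\ref{sampling} below, $g\ge\lfloor q/u\rfloor$ and $q/u\ge1/\delta$. Thus $g$ is large, and
\begin{equation}\label{tiny}
qe^{-g/800}=\delta(q/u)^2e^{-g/800}=O(\delta).
\end{equation}

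\medskip\noindent\emph{Step 3: proof of} (A).
Let $F$ be the $u$-graph of non-edges inside $A$. Its density is $p=d^-/B=O(\eta)$. Let $U$ be the density of $F[S]$. For $w\in S$, let $U_w$ be the degree of $w$ in $F[S]$ divided by $\binom{q-1}{u-1}$, and put $W=\sum_{w\in S}(U_w-\frac15)_+$.

The $q-\omega$ vertices outside a largest clique of $G[S]$ meet every edge of $F[S]$. Adding their degrees gives $qU/u\le(q-\omega)/5+W$. Since $h\ge q/(200u)$, we obtain
\[
\Delta\ge\frac{5q}u\min\big(U,10^{-3}\big)-5W .
\]
By Lemma~\ref{sampling}(b), $\E\min(U,10^{-3})\ge p-2000p^2=(1-O(\eta))p$.

For $w\in A$, let $p_w$ be the density of the link of $w$ in $F$. These densities have average $p$, and each is at most $1/10$ by (i). Given that $w\in S$, the set $S\setminus\{w\}$ is uniform in $A\setminus\{w\}$. So Lemma~\ref{sampling}(a) and \eqref{tiny} give
\[
\E W\le\frac qm\sum_{w\in A}p_we^{-g/800}=O(\delta)p .
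\]
Therefore $\E\Delta\ge(5-O(\eta))qd^-/(uB)$, and (A) follows from \eqref{sigma}.

\medskip\noindent\emph{Step 4: proof of} (B).
We have $\E(T'-T)_+=\int_0^1\Prob(T\le x<T')\,dx$. If $T\le x<T'$, then $x<T''$ and $V_x$ contains a $q$-clique $Q\not\subseteq A$. We bound the contributions of two kinds of $Q$. The moments of uniform order statistics give, for $1\le j\le2u+1$,
\begin{equation}\label{order}
\int_0^1x^{j-1}\Prob(T''>x)\,dx=\frac1j\prod_{i=0}^{j-1}\frac{q+h+i}{m+1+i}=O\Big(\frac{x_1^j}j\Big).
\end{equation}

Suppose first that $|Q\setminus A|\le h$, and pick $w\in Q\setminus A$. Fewer than $q+h$ vertices of $A$ have arrived, so $|Q\cap S|\ge q-2h$. Hence the link of $w$ in $G$ has density at least $1-2h(u-1)/q\ge0.98$ on $S$. Let $p_w$ now denote the density of this link on $A$, so that $p_w\le0.9$ by (ii). By Lemma~\ref{sampling}(a) with $\theta=0.96$, the density on $S$ reaches $0.98$ with probability at most $50p_we^{-g/800}$. This event, the event $\tau_w\le x$, and the event $T''>x$ are independent. Moreover,
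\[
\sum_{w\notin A}p_w\le d^+\Big/\binom m{u-1}\le\frac{md^+}{uB}.
\]
By \eqref{order} with $j=2$, and then \eqref{sigma} and \eqref{tiny}, cliques of this kind contribute
\[
O\Big(e^{-g/800}x_1^2\,\frac{md^+}{uB}\Big)=O(qe^{-g/800})\,\sigma d^+=O(\delta)\,\sigma d^+ .
\]

Suppose instead that $|Q\setminus A|>h$. The proportion of $u$-subsets of $Q$ not contained in $A$ is then at least $1-(1-\frac1{100u})^u\ge\frac1{101}$. Each $u$-subset of $Q$ meets a proportion at most $\delta$ of all $u$-subsets. So $V_x$ contains at least $10^{-5}\binom qu^2$ ordered pairs of disjoint edges, neither of which lies in $A$. In all of $G$ there are at most $(d^+)^2$ such pairs.

The event $T''>x$ says that $|A\cap V_x|<q+h$. Its probability can only decrease if we condition on some vertices lying in $V_x$. Thus, for a fixed pair, the probability that the pair lies in $V_x$ and that $T''>x$ is at most $x^{2u}\Prob(T''>x)$. By Markov's inequality, \eqref{order} with $j=2u+1$, and \eqref{sigma}, cliques of this kind contribute
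\[
O\bigg(\frac{(d^+)^2x_1^{2u+1}}{u\binom qu^2}\bigg)=O\Big(\frac{d^+}B\Big)\sigma d^+=O(\eta)\,\sigma d^+ .
\]
For small $\delta$, the two contributions total at most $\sigma d^+/2$. This proves (B).
\end{proof}

Applying the lemma to the link of every vertex gives the promised inequality.

\begin{theorem}\label{degrees}
Let $t\ge Cr^2$. Every $r$-graph $H$ has a random $K_t$-free vertex set that contains each vertex $v$ with probability at least $\psi(\deg v)$. In particular,
\[
\alpha_t(H)\ge\sum_{v\in V(H)}\psi(\deg v).
\]
If equality holds, then $H$ is a disjoint union of cliques.
\end{theorem}

\begin{proof}
Give the vertices independent uniform times, and keep those that are not the last vertex of any $K_t$. The resulting set is $K_t$-free. Let $G_v$ be the link of $v$, a $u$-graph with $d=\deg v$ edges. The vertex $v$ is kept if it arrives before any $K_q$ of $G_v$ has appeared. So it is kept with probability at least $\varphi(G_v)$.

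If $G_v$ has no $K_q$, then $\varphi(G_v)=1\ge\psi(d)$, with equality only for $d=0$. Otherwise Lemma~\ref{link} applies to every $L\ge L_0-1$, because $L_0-1\ge q+q/u-2\ge q+q/(2u)$. The value $\psi(d)$ is either $\ell_L(d)$ for some $L\ge L_0$, or a convex combination of $\ell_{L_0-1}(d)$ and $\ell_{L_0}(d)$. Hence $\varphi(G_v)\ge\psi(d)$, and the inequality is strict unless $G_v$ is complete apart from isolated vertices.

Now suppose that $\alpha_t(H)=\sum_v\psi(\deg v)$. Let $C_v$ consist of $v$ and all vertices that share an edge with it. By the above, every $r$-subset of $C_v$ containing $v$ is an edge. If $w\in C_v\setminus\{v\}$, then since $r\ge3$, each vertex of $C_v$ lies in an edge with $v$ and $w$. So $C_v\subseteq C_w$, and by symmetry $C_v=C_w$. Thus the sets $C_v$ are the components of $H$, and each is a clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L=\lfloor n/a\rfloor$. Since $n/a\ge qr/u$, we have $L\ge L_0$. The cliques of $U_{n,a}$ have size $L$ or $L+1$, so the values $\ell_L(\deg v)$ add up to $q$ on each of them. Hence
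\[
aq=n\ell_L(0)-r\sigma_L\,e(U_{n,a}).
\]
For any $(n,k,t)$-$r$-graph $H$, Theorem~\ref{degrees} and the convexity of $\psi$ give
\[
aq\ge\alpha_t(H)\ge\sum_v\psi(\deg v)\ge\sum_v\ell_L(\deg v)=n\ell_L(0)-r\sigma_L\,e(H).
\]
Therefore $e(H)\ge e(U_{n,a})$.

If equality holds, then $H$ is a disjoint union of cliques, $\alpha_t(H)=aq$, and $\psi$ agrees with $\ell_L$ at every degree of $H$. These two functions agree only between $P_L$ and $P_{L+1}$, unless $L=L_0$ and $\ell_{L_0}(0)=1$. That exception would mean $qr/u=L+1>n/a$, which is excluded. So every component has size $L$ or $L+1$, and there are $a$ of them. Thus $H=U_{n,a}$.
\end{proof}

The first piece of $\psi$ governs smaller values of $n$.

\begin{example}\label{smalln}
Using that piece in place of $\ell_L$ shows that, for $t\ge Cr^2$ and any $n\ge k$, an $(n,k,t)$-$r$-graph has at least
\[
\frac{n-k+1}{L_0-q}\binom{L_0}r
\]
edges. If $b=(n-k+1)/(L_0-q)$ is an integer and $bL_0\le n$, this is attained by $b$ disjoint copies of $K_{L_0}$ together with isolated vertices.

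In particular, take $k=aq+1$ and $n=aL$, where $q<L<L_0$ and $a$ is divisible by $L_0-q$. The ratio $\binom Lr/(L-q)$ is strictly decreasing for $q<L\le L_0$, so this example has fewer edges than $U_{n,a}$.
\end{example}

Corollary~\ref{graphs} follows by applying Theorem~\ref{main} to the $s$-graph of $s$-cliques. For Corollary~\ref{window} we borrow the device of removing ``holes'' from \cite{FHR}.

\begin{proof}[Proof of Corollary~\ref{window}]
The upper bound is given by $U_{n,a}$. For the lower bound, write $k-1=aq+j$ and put $q_0=\lceil Cr^2\rceil$. By Theorem~\ref{main} we may assume $j\ge1$. The hypothesis gives $q\ge2jq_0$, and so $q'=q-jq_0\ge q_0$.

From an $(n,k,t)$-$r$-graph, remove disjoint $K_{q_0+1}$-free sets of size $aq_0+1$, stopping when there is no such set or when $j$ have been removed. At least $n-k$ vertices remain. If no such set is left, then any $aq_0+1$ remaining vertices contain a $K_{q_0+1}$. If $j$ sets were removed, then any $aq'+1$ remaining vertices form a $k$-set together with them. This $k$-set contains a $K_t$, and at most $jq_0$ vertices of that clique were removed. So any $aq'+1$ remaining vertices contain a $K_{q'+1}$. In either case, Theorem~\ref{main} gives at least $(a^{1-r}-o(1))\binom nr$ edges as $n\to\infty$.
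\end{proof}

It remains to beat disjoint cliques when $t$ is small. We drop the assumption $t\ge Cr^2$ and use many random cliques, each on slightly less than half of the vertices.

\begin{proof}[Proof of Theorem~\ref{threshold}]
The hypothesis implies $r\ge144\log r$. First let $a=2$, so that $k=2t-1$. Put
\[
y=\frac{6\log r}r,\qquad p=\frac{1-y}2,\qquad N=2r^2 .
\]
Choose $8r^4$ independent random subsets of $[N]$, called \emph{blocks}, each containing every point independently with probability $p$.

Fix a multiset of $k$ points. Let $\pi$ be the probability that a given block $R$ contains at least $t$ of them, counted with multiplicity. If $p$ were $1/2$, this probability would be $1/2$, since exactly one of $R$ and its complement has the property. The event depends on at most $k$ points, so the Cauchy--Schwarz inequality gives
\[
\frac14\le\pi\Big(\frac1{4p}+\frac1{4(1-p)}\Big)^k=\pi(1-y^2)^{-k}.
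\]
As $y^2k\le\frac12\log r$, we get $\pi\ge\frac14e^{-2y^2k}\ge\frac1{4r}$. There are at most $(k+1)^N\le e^{r^3}$ multisets. Hence, with probability at least $1-e^{r^3}e^{-2r^3}>1/2$, every multiset has $t$ of its points in some block.

Next, $\E(|R|/N)^r$ is the probability that $r$ independent uniform points all lie in $R$. Given the earlier points, the $i$th repeats one of them with probability at most $(i-1)/N$. Since $1/p\le4$,
\[
\E\Big(\frac{|R|}N\Big)^r\le p^r\prod_{i=1}^r\Big(1+\frac{4(i-1)}N\Big)\le ep^r\le e\,2^{-r}r^{-6}.
\]
Thus $\rho=\sum_R(|R|/N)^r$ has expectation less than $2^{-r}$. By Markov's inequality, $\rho<2^{1-r}$ with probability at least $1/2$. Fix blocks with both properties.

Replace every point by $n/N$ vertices, and make the vertices of each block a clique. The result is an $(n,k,t)$-$r$-graph of density at most $\rho$. This settles the case $a=2$.

For $a>2$, add $a-2$ further disjoint cliques of size $n/2$. Then $\alpha_t\le a(t-1)$, and the density is at most
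\[
(2/a)^r\rho+(a-2)a^{-r}+o(1).
\]
The limit of this expression is less than $a^{1-r}$.
\end{proof}

\section{Future Directions}

Theorems~\ref{main} and~\ref{threshold} leave a logarithmic gap.

\begin{question}
Is $\rho_r(a(t-1)+1,t)=a^{1-r}$ for all $a$ whenever $t$ exceeds a constant multiple of $r^2/\log r$?
\end{question}

A plain random ordering seems unable to answer this. If a link consists of two large disjoint cliques instead of one, then $\psi$ drops by a proportion of order $1/r$, while $\varphi$ drops by a proportion of order $1/\sqrt t$. One would have to balance the chosen vertices among the cliques, perhaps by methods from discrepancy theory.

Our value of $C$ is large, and we have not tried to reduce it. Small cases are therefore open, even for triple systems.

\begin{question}
What is the least $t_0$ such that $\rho_3(a(t-1)+1,t)=1/a^2$ for all $a$ and all $t\ge t_0$?
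\end{question}

For non-integer ratios, the window in Corollary~\ref{window} has length of order $1/r^2$. Example~\ref{ratio} shows that the true length is at most $1/(r-1)$.

\begin{question}
Is there an absolute $c>0$ such that $\rho_r(k,t)=a^{1-r}$ whenever $t\ge Cr^2$ and $a\le\frac{k-1}{t-1}\le a+\frac cr$?
\end{question}

Finally, we return to graphs. Baumann and Briggs conjectured that, among inclusion-minimal $(n,k,t)$-graphs, a disjoint union of cliques always has the most edges. This fails for $(n,k,t)=(6,5,3)$. Take a triangle, and for each of its edges add a new vertex joined to both ends of that edge. No vertex meets all four triangles of the resulting graph. After any one edge is deleted, some vertex meets all the remaining triangles. So this graph is inclusion-minimal, and it has nine edges. The only inclusion-minimal disjoint unions of cliques are $K_4+2K_1$ and $2K_3$, which have six. It would be interesting to find the true maximum.

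\end{document}
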